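\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\e}{\varepsilon}
\newcommand{\dx}{\,dx}
\newcommand{\dt}{\,dt}
\newcommand{\ds}{\,ds}
\newcommand{\I}{\mathcal{I}_\Omega}
\newcommand{\V}{\mathfrak{v}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\csym}{c_{\mathrm{sym}}}
\newcommand{\sgn}{\operatorname{sgn}_{a,b}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Second-Order $\Gamma$-limit\\ for the Cahn--Hilliard Functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
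We give a short proof of the theorem of Leoni and Murray that identifies the second-order $\Gamma$-limit of the Cahn--Hilliard functional with a mass constraint. It covers every admissible mass and treats quadratic and subquadratic wells together. The lower bound comes from the Modica--Mortola inequality with an explicitly corrected weight. It needs no rearrangement, no analysis of one-dimensional minimizers, and no regularity theory.
\end{abstract}

\section{Introduction}

In the papers \cite{LM1,LM2}, Leoni and Murray computed the second-order term in the development by $\Gamma$-convergence of the Cahn--Hilliard functional
\begin{equation}\label{energy}
F_\e(u):=\int_\Omega W(u)+\e^2|\nabla u|^2\dx,\qquad u\in H^1(\Omega),
\end{equation}
restricted to functions of prescribed mass,
\begin{equation}\label{mass}
\int_\Omega u\dx=m.
\end{equation}
This note contains a new proof of their result, under the same hypotheses. The set $\Omega\subset\R^n$ is always bounded, open and connected, with $\LL^n(\Omega)=1$ and $n\ge2$. In the main theorem we also require that
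\begin{equation}\label{domain}
n\le7\quad\text{and}\quad\partial\Omega\in C^{2,\alpha}\text{ for some }\alpha\in(0,1].
\end{equation}
The hypotheses on the potential $W:\R\to[0,\infty)$ and on the mass are
\begin{align}
\label{W1}&\{W=0\}=\{a,b\}\text{ with }a<b,\qquad W\in C^2(\R\setminus\{a,b\}),\\
\label{W2}&\lim_{s\to a}\frac{W''(s)}{|s-a|^{q-1}}=\lim_{s\to b}\frac{W''(s)}{|s-b|^{q-1}}=\ell>0\quad\text{for some }q\in(0,1],\\
\label{W3}&\{W'=0\}=\{a,c,b\}\text{ with }a<c<b,\qquad W''(c)<0,\\
\label{W4}&\liminf_{|s|\to\infty}|W'(s)|>0,\\
\label{range}&a<m<b.
\end{align}

Define $\FF_\e$ on $L^1(\Omega)$ by $\FF_\e(u):=F_\e(u)$ when $u\in H^1(\Omega)$ satisfies \eqref{mass}, and by $\FF_\e(u):=\infty$ otherwise. For $E\subset\Omega$ write $u_E:=a\chi_E+b\chi_{\Omega\setminus E}$, and set
\[
c_W:=\int_a^bW^{1/2}\ds,\qquad \V_m:=\frac{b-m}{b-a}.
\]
By the work of Modica \cite{Modica} and Sternberg \cite{Sternberg}, the $\Gamma$-limit $\FF^{(1)}$ of $\e^{-1}\FF_\e$ takes the value $2c_WP(E;\Omega)$ at $u_E$ if $\LL^n(E)=\V_m$, and is infinite at all other functions. Its minimizers therefore correspond to the solutions of the \emph{partition problem}
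\begin{equation}\label{partition}
\I(\V):=\min\{P(E;\Omega):E\subset\Omega\text{ Borel},\ \LL^n(E)=\V\}
\end{equation}
with $\V=\V_m$. The second-order term $\FF^{(2)}$, in the sense of Anzellotti and Baldo \cite{AB}, is the $\Gamma$-limit in $L^1(\Omega)$ of
\[
\FF^{(2)}_\e:=\frac{\FF_\e-2c_W\I(\V_m)\,\e}{\e^2}.
\]

To describe it, let $z:\R\to[a,b]$ be the transition profile,
\begin{equation}\label{profile}
z'=W^{1/2}(z),\qquad z(0)=c,
\end{equation}
let $\sgn(t)$ equal $a$ for $t\le0$ and $b$ for $t>0$, and put
\[
\csym:=\int_\R W(z(t))\,t\dt,\qquad
\gamma:=\begin{cases}1/\ell=1/W''(a)&\text{if }q=1,\\0&\text{if }q<1.\end{cases}
\]
If $u=u_E$ minimizes $\FF^{(1)}$, then $E$ has constant mean curvature $\kappa_u$ in $\Omega$. This is the average of the principal curvatures, with the sign that makes it positive for a ball. The number $\tau_u$ is defined by
\begin{equation}\label{tau}
P(E;\Omega)\int_\R z(t-\tau_u)-\sgn(t)\dt=\frac{2\gamma c_W(n-1)}{b-a}\kappa_u.
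\end{equation}
It exists and is unique, since the integral is an affine function of $\tau_u$ with slope $-(b-a)$.

\begin{theorem}[\cite{LM1,LM2}]\label{main}
Let \eqref{domain}--\eqref{range} hold. Then $\FF^{(2)}_\e$ $\Gamma$-converges in $L^1(\Omega)$, as $\e\to0^+$, to the functional that is given by
\begin{equation}\label{limit}
\FF^{(2)}(u)=\frac{2\gamma c_W^2(n-1)^2}{(b-a)^2}\kappa_u^2+2(\csym+c_W\tau_u)(n-1)\kappa_uP(\{u=a\};\Omega)
\end{equation}
on the minimizers of $\FF^{(1)}$ and is infinite elsewhere.
\end{theorem}

This is Theorem 1.3 in the arXiv version of \cite{LM2}, with the cases $q=1$ and $q<1$ written as one formula. It was preceded by the work of Dal Maso, Fonseca and Leoni \cite{DFL}, who treated even subquadratic potentials under an additional Dirichlet condition. In \cite{LM1} the theorem is proved when $\I$ has a Taylor expansion at $\V_m$. A P\'olya--Szeg\H o inequality reduces the lower bound to a weighted problem on an interval, and the minimizers of that problem are then studied through their Lagrange multipliers, decay rates and blow-up limits. The hypothesis on $\I$ is removed in \cite{LM2} by means of the localized isoperimetric function of Murray and Rinaldi \cite{MR}. There, second variations and regularity theory show that this function is semi-concave and that its one-sided derivatives merge as the localization shrinks, and the one-dimensional analysis is extended to weights with a corner. Recent work on Dirichlet conditions \cite{CS,FKL} also goes through weighted one-dimensional minimizers.

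Our proof of the lower bound works directly with an arbitrary family $u_\e\to u_{E_0}$ and has two ingredients. In Section 2 we bound the perimeter of each set $\{u_\e\le s\}$ from below by an affine function of its volume, using the first variation along one fixed vector field. In Section 3 we insert this bound in the Modica--Mortola argument, after replacing the usual weight $W^{1/2}$ by $(W^{1/2}-\e GW^{-1/2})^+$ for an explicit function $G$. The mass constraint produces an exact cancellation, and one can then pass to the limit with no information on the shape of $u_\e$.

This argument uses neither \eqref{domain} nor global minimality. Call a set $E_0\subset\Omega$ of finite perimeter a \emph{volume-constrained local perimeter minimizer} if $P(E_0;\Omega)\le P(E;\Omega)$ whenever $E\subset\Omega$ has the same volume as $E_0$ and the symmetric difference $E\ominus E_0$ has small enough measure. Such a set has constant generalized mean curvature (see \eqref{cmc}), so the right-hand side of \eqref{limit} makes sense for $u=u_{E_0}$.

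\begin{theorem}\label{lower}
Let \eqref{W1}--\eqref{range} hold, and let $E_0$ be a volume-constrained local perimeter minimizer with $\LL^n(E_0)=\V_m$. If $u_\e\to u:=u_{E_0}$ in $L^1(\Omega)$, then
\[
\liminf_{\e\to0^+}\frac{\FF_\e(u_\e)-2c_WP(E_0;\Omega)\,\e}{\e^2}
\]
is at least the right-hand side of \eqref{limit}.
\end{theorem}

Several of the ideas below are borrowed. The use of Young's inequality and the coarea formula goes back to \cite{MM,Modica,Sternberg}. Carlen, Carvalho, Esposito, Lebowitz and Marra \cite{CCELM} combined it with the isoperimetric inequality on each level set in their study of droplets. Localizing the isoperimetric problem near $E_0$ is the idea of \cite{MR,LM2}. Volume-fixing variations are classical (see Chapter 17 in \cite{Maggi}), and Luckhaus and Modica \cite{LuM} used Reshetnyak's theorem to pass to the limit in first variations. The recovery sequence in Section 4 is essentially that of \cite{LM1}, and we verify it in full. The step that we have not seen elsewhere is Proposition \ref{prop:energy}. No result of \cite{LM1,LM2,MR} is used in the proofs.

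\section{Localized Isoperimetric Inequality}

From now on $E_0$ is a volume-constrained local perimeter minimizer with $\LL^n(E_0)=\V_m$, and
\[
P_0:=P(E_0;\Omega),\qquad H:=(n-1)\kappa_{u_{E_0}},\qquad v(E):=\LL^n(E)-\V_m.
\]
Constants $C$ do not depend on $\e$ and may change from one occurrence to the next.

We need three standard facts. For $T\in C_c^\infty(\Omega;\R^n)$ and $E\subset\Omega$ of finite perimeter, let $f_t(x):=x+tT(x)$ and
\[
\delta P(E;T):=\int_{\Omega\cap\partial^*E}\dive T-\nu_E\cdot(\nabla T)\nu_E\,d\HH^{n-1}.
\]
First, for small $|t|$ the map $f_t$ is a diffeomorphism of $\Omega$, and the area formula gives
\begin{equation}\label{variation}
\begin{aligned}
\Big|v(f_t(E))-v(E)-t\int_E\dive T\dx\Big|&\le Ct^2,\\
\big|P(f_t(E);\Omega)-P(E;\Omega)-t\,\delta P(E;T)\big|&\le Ct^2P(E;\Omega),
\end{aligned}
\end{equation}
where $C$ and the range of $t$ depend only on $T$ (Chapter 17 in \cite{Maggi}). Second, the constancy of the generalized mean curvature of $E_0$ means that
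\begin{equation}\label{cmc}
\delta P(E_0;T)=H\int_{E_0}\dive T\dx\qquad\text{for all }T\in C_c^\infty(\Omega;\R^n).
\end{equation}
This is Theorem 17.20 in \cite{Maggi}, whose proof uses only competitors close to $E_0$. Third, by Reshetnyak's continuity theorem (Theorem 2.39 in \cite{AFP}), if $\chi_{E_k}\to\chi_{E_0}$ in $L^1(\Omega)$ and $P(E_k;\Omega)\to P_0$, then $\delta P(E_k;T)\to\delta P(E_0;T)$.

\begin{proposition}\label{prop:iso}
For every $\sigma>0$ there is $\delta>0$ such that
\[
P(E;\Omega)\ge P_0+Hv(E)-\sigma|v(E)|
\]
for all Borel sets $E\subset\Omega$ with $\LL^n(E\ominus E_0)\le\delta$.
\end{proposition}

\begin{proof}
If not, there are $\sigma>0$ and sets $E_k$ with $\LL^n(E_k\ominus E_0)\to0$ and
\begin{equation}\label{contra}
P(E_k;\Omega)<P_0+Hv_k-\sigma|v_k|,\qquad v_k:=v(E_k)\to0.
\end{equation}
By lower semicontinuity of the perimeter, $P(E_k;\Omega)\to P_0$. Since $\Omega$ is connected and $0<\V_m<1$, we have $D\chi_{E_0}\ne0$ in $\Omega$, so we may fix $T\in C_c^\infty(\Omega;\R^n)$ with $\int_{E_0}\dive T\dx=1$. Then $\int_{E_k}\dive T\dx\to1$, and $\delta P(E_k;T)\to H$ by Reshetnyak's theorem and \eqref{cmc}.

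By \eqref{variation} and the intermediate value theorem on $[-2|v_k|,2|v_k|]$, for large $k$ there is $t_k=-(1+o(1))v_k$ with $v(f_{t_k}(E_k))=0$. Moreover,
\[
\LL^n(f_{t_k}(E_k)\ominus E_0)\le C\LL^n(E_k\ominus E_0)+\LL^n(f_{t_k}(E_0)\ominus E_0)\to0.
\]
The minimality of $E_0$ and \eqref{variation} now give
\[
P_0\le P(f_{t_k}(E_k);\Omega)=P(E_k;\Omega)-(H+o(1))v_k,
\]
which contradicts \eqref{contra} for large $k$.
\end{proof}

We apply this to level sets. Those at heights near the wells need not be close to $E_0$, but for them a bound on the slope will be enough.

\begin{proposition}\label{prop:levels}
Let $u_\e\in H^1(\Omega)$ converge to $u_{E_0}$ in $L^1(\Omega)$, and set $v_\e(s):=v(\{u_\e\le s\})$. Then there are $K>0$ and, for small $\e$, measurable functions $h_\e:(a,b)\to[-K,K]$ such that for every $s\in(a,b)$,
\begin{equation}\label{levels}
P(\{u_\e\le s\};\Omega)\ge P_0+h_\e(s)v_\e(s),\qquad\lim_{\e\to0^+}h_\e(s)=H,\qquad\lim_{\e\to0^+}v_\e(s)=0.
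\end{equation}
\end{proposition}

\begin{proof}
Let $E_{\e,s}:=\{u_\e\le s\}$. For each $s\in(a,b)$,
\begin{equation}\label{cheb}
|v_\e(s)|\le\LL^n(E_{\e,s}\ominus E_0)\le\frac{\|u_\e-u_{E_0}\|_{L^1}}{\min\{s-a,b-s\}}\to0.
\end{equation}
Take $\delta$ from Proposition \ref{prop:iso} with $\sigma=1$, and let $\e$ be so small that $\LL^n(E_{\e,c}\ominus E_0)\le\delta/4$. The sets $E_{\e,s}$ are nested, so
\[
\LL^n(E_{\e,s}\ominus E_0)\le|v_\e(s)-v_\e(c)|+\delta/4\le|v_\e(s)|+\delta/2.
\]
With $K:=\max\{|H|+1,2P_0/\delta\}$ we deduce that
\begin{equation}\label{crude}
P(E_{\e,s};\Omega)\ge P_0-K|v_\e(s)|\qquad\text{for all }s\in(a,b).
\end{equation}
Indeed, Proposition \ref{prop:iso} applies if $|v_\e(s)|\le\delta/2$, and otherwise the right-hand side is negative.

The numbers $h$ with $P(E_{\e,s};\Omega)\ge P_0+hv_\e(s)$ form a closed interval, which contains $K$ or $-K$ by \eqref{crude}. Let $h_\e(s)$ be its point nearest to $H$. Then $|h_\e|\le K$, and $h_\e$ is measurable because $v_\e$ and $s\mapsto P(E_{\e,s};\Omega)$ are. For fixed $s$ and $\sigma>0$, \eqref{cheb} and Proposition \ref{prop:iso} show that the interval contains $H+\sigma$ or $H-\sigma$ once $\e$ is small. Hence $h_\e(s)\to H$.
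\end{proof}

\section{Corrected Modica--Mortola Inequality}

Let $d(s):=\min\{|s-a|,|s-b|\}$. By \eqref{W1}--\eqref{W3}, $W$ is of class $C^1$, and of class $C^2$ if $q=1$. L'H\^opital's rule gives $W/d^{1+q}\to\ell/(q(1+q))$ at both wells. Together with \eqref{W4}, this yields
\begin{equation}\label{Wfacts}
\lim_{d(s)\to0}\frac{d(s)^2}{W(s)}=2\gamma,\qquad d^2\le CW\ \text{ on }[a,b],\qquad d\le C_rW\ \text{ on }\{d\ge r\}
\end{equation}
for every $r>0$.

Given a measurable $h:(a,b)\to[-K,K]$, extended by zero to $\R$, define
\begin{equation}\label{Gdef}
\lambda_h:=\frac1{b-a}\int_a^bhW^{1/2}\ds,\qquad G_h(s):=\int_a^sh(t)W^{1/2}(t)\dt-\lambda_h(s-a),\quad s\in\R.
\end{equation}
The function $G_h$ is Lipschitz and vanishes at $a$ and $b$, where we set $G_h^2/W:=0$. By \eqref{Wfacts},
\begin{equation}\label{Gbounds}
|G_h|\le Cd\ \text{ and }\ \frac{G_h^2}{W}\le C(1+d)\ \text{ on }\R,\qquad\frac{|G_h|}{W^{1/2}}\le C\ \text{ on }(a,b),
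\end{equation}
with $C$ depending only on $K$ and $W$.

\begin{proposition}\label{prop:energy}
Let $u\in H^1(\Omega)$ satisfy \eqref{mass}, and set $v_u(s):=v(\{u\le s\})$. Suppose that
\begin{equation}\label{hyp}
P(\{u\le s\};\Omega)\ge P_0+h(s)v_u(s)\qquad\text{for all }s\in(a,b),
\end{equation}
where $h:(a,b)\to[-K,K]$ is measurable. Then for every $\e>0$,
\begin{equation}\label{key}
\frac{F_\e(u)-2c_WP_0\e}{\e^2}\ge-2P_0\int_a^b\frac{G_h}{W^{1/2}}\ds-\int_\Omega\frac{G_h(u)^2}{W(u)}\dx-C\int_a^b|v_u|\ds,
\end{equation}
where $C$ depends only on $K$ and $W$.
\end{proposition}

\begin{proof}
We first rewrite the mass constraint. Since $\int_\Omega(u-a)\dx=(b-a)(1-\V_m)$, Fubini's theorem and \eqref{Gdef} give
\begin{equation}\label{cancel}
\int_\Omega G_h(u)\dx=\int_a^bhW^{1/2}\big(\LL^n(\{u>s\})-(1-\V_m)\big)\ds=-\int_a^bhW^{1/2}v_u\ds.
\end{equation}
Now define the weight
\[
\phi:=\Big(W^{1/2}-\e\frac{G_h}{W^{1/2}}\Big)^+\ \text{ in }(a,b),\qquad\phi:=0\ \text{ elsewhere}.
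\]
On all of $\R$ we have $\phi^2\le W-2\e G_h+\e^2G_h^2/W$. Since $\e^2|\nabla u|^2\ge2\e\phi(u)|\nabla u|-\phi(u)^2$, it follows that
\begin{equation}\label{young}
F_\e(u)\ge2\e\int_\Omega\phi(u)|\nabla u|\dx+2\e\int_\Omega G_h(u)\dx-\e^2\int_\Omega\frac{G_h(u)^2}{W(u)}\dx.
\end{equation}
The last two integrals are finite by \eqref{Gbounds}.

On $(a,b)$ we have $\phi\ge0$ and $\phi\ge W^{1/2}-\e G_hW^{-1/2}$, and $|\phi-W^{1/2}|\le C\e$ by \eqref{Gbounds}. Thus the coarea formula and \eqref{hyp} give
\begin{align*}
\int_\Omega\phi(u)|\nabla u|\dx&=\int_a^b\phi(s)P(\{u\le s\};\Omega)\ds\ge P_0\int_a^b\phi\ds+\int_a^bh\phi\,v_u\ds\\
&\ge c_WP_0-\e P_0\int_a^b\frac{G_h}{W^{1/2}}\ds+\int_a^bhW^{1/2}v_u\ds-C\e\int_a^b|v_u|\ds.
\end{align*}
Insert this in \eqref{young}. The terms $\int_a^bhW^{1/2}v_u\ds$ and $\int_\Omega G_h(u)\dx$ cancel by \eqref{cancel}, and what remains is \eqref{key}.
\end{proof}

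The choice of $\phi$ can be motivated as follows. Across an interface of curvature $H$, one expects the profile to solve $2\e^2(U''+HU')=W'(U)+2\e\lambda$ for some multiplier $\lambda$. Writing $\e U'=\phi(U)$ turns this into $(\phi^2)'=W'-2\e(H\phi-\lambda)$. Replacing $\phi$ by $W^{1/2}$ on the right leads to $\phi^2\approx W-2\e G_H$.

\section{Proof of the Main Results}

Let $\tau:=\tau_{u_{E_0}}$, and let $\lambda:=c_WH/(b-a)$ and $G$ be given by \eqref{Gdef} for the constant function $h=H$. In this notation \eqref{tau} reads
\begin{equation}\label{tau2}
P_0\int_\R z(t-\tau)-\sgn(t)\dt=2\gamma\lambda,
\end{equation}
and the right-hand side of \eqref{limit} is
\[
\mathcal{E}_0:=2\gamma\lambda^2+2HP_0(\csym+c_W\tau).
\]
By \eqref{profile} and the bound $d^2\le CW$ on $[a,b]$, the function $z-\sgn$ decays exponentially at $\pm\infty$. So does $W(z)$, and so does $W'(z)$ if $q=1$. Also, for every $\xi\in\R$,
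\begin{equation}\label{moments}
\int_\R W(z(t-\xi))\dt=c_W,\qquad\int_\R W(z(t-\xi))\,t\dt=\csym+c_W\xi.
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
We may discard those $\e$ for which $\FF_\e(u_\e)=\infty$. Apply Proposition \ref{prop:energy} to $u_\e$ with the function $h_\e$ of Proposition \ref{prop:levels}, and write $\lambda_\e:=\lambda_{h_\e}$ and $G_\e:=G_{h_\e}$.

\medskip
\noindent{\bf Step 1.} We pass to the limit in \eqref{key}. By \eqref{levels}, \eqref{Gbounds} and dominated convergence, $\lambda_\e\to\lambda$, $G_\e\to G$ pointwise, and
\[
\int_a^b\frac{G_\e}{W^{1/2}}\ds\to\int_a^b\frac{G}{W^{1/2}}\ds,\qquad\int_a^b|v_\e|\ds\to0.
\]
For the remaining term fix $r>0$ and let $\omega(r):=\max_{\{d\le r\}}W^{1/2}$. On $\{d\le r\}$, integrating $G_\e'$ from the nearest well gives $|G_\e|\le(|\lambda_\e|+K\omega(r))d$. On $\{d>r\}$ we have $G_\e^2/W\le C_rd$ by \eqref{Wfacts} and \eqref{Gbounds}. Since $d(u_\e)\le|u_\e-u_{E_0}|$ and $\LL^n(\Omega)=1$,
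\[
\int_\Omega\frac{G_\e(u_\e)^2}{W(u_\e)}\dx\le(|\lambda_\e|+K\omega(r))^2\sup_{\{0<d\le r\}}\frac{d^2}{W}+C_r\|u_\e-u_{E_0}\|_{L^1}.
\]
If we let $\e\to0^+$ and then $r\to0^+$, the right-hand side tends to $2\gamma\lambda^2$ by \eqref{Wfacts}. Therefore
\begin{equation}\label{almost}
\liminf_{\e\to0^+}\frac{F_\e(u_\e)-2c_WP_0\e}{\e^2}\ge-2P_0\int_a^b\frac{G}{W^{1/2}}\ds-2\gamma\lambda^2.
\end{equation}

\noindent{\bf Step 2.} We identify the constant. Let $w(t):=z(t-\tau)$, so that $(G(w))'=HW(w)-\lambda w'$. Substitute $s=w(t)$, noting that $G(w)=0$ wherever $w\in\{a,b\}$, and integrate by parts:
\begin{align*}
\int_a^b\frac{G}{W^{1/2}}\ds=\int_\R G(w)\dt&=-\int_\R\big(HW(w)-\lambda w'\big)\,t\dt\\
&=-H(\csym+c_W\tau)-\lambda\int_\R w-\sgn\dt.
\end{align*}
The last equality uses \eqref{moments} and an integration by parts on each half-line. By \eqref{tau2}, the right-hand side of \eqref{almost} equals $2HP_0(\csym+c_W\tau)+4\gamma\lambda^2-2\gamma\lambda^2=\mathcal{E}_0$.
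\end{proof}

Hypothesis \eqref{domain} is needed only for the recovery sequence. It enters through the classical regularity theorem for the partition problem (see \cite{GMT,Gruter}, together with Schauder estimates at the boundary), which we use in the following form. If \eqref{domain} holds and $E_0$ solves \eqref{partition}, then, after modifying $E_0$ on a null set, $\Sigma:=\overline{\Omega\cap\partial E_0}$ is a compact embedded $C^2$ hypersurface with $E_0$ on one side. Its boundary $\partial\Sigma=\Sigma\cap\partial\Omega$ may be empty, and along it $\Sigma$ is orthogonal to $\partial\Omega$.

\begin{lemma}\label{lem:dist}
Let \eqref{domain} hold and let $E_0$ solve \eqref{partition} with $\V=\V_m$. There is $\rho\in W^{1,\infty}(\Omega)$, with $|\nabla\rho|=1$ and $\sgn(\rho)=u_{E_0}$ a.e., such that for every $M>0$,
\begin{equation}\label{layer}
\int_\Omega f(\rho/\e)\dx=\e P_0\int_\R f(t)(1+\e Ht)\dt+O(\e^3),
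\end{equation}
uniformly over all Borel functions $f$ with $|f(t)|\le Me^{-|t|/M}$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is transversal to $\partial\Omega$, we can continue it slightly past $\partial\Sigma$ to a compact embedded $C^2$ hypersurface $\tilde\Sigma$ that contains $\Sigma$ in its interior and satisfies $\tilde\Sigma\cap\overline\Omega=\Sigma$. Let $\nu$ be the unit normal to $\tilde\Sigma$ that extends the outer normal of $E_0$. Set $\rho:=-\dist(\cdot,\tilde\Sigma)$ in $E_0$ and $\rho:=\dist(\cdot,\tilde\Sigma)$ in $\Omega\setminus E_0$. Only \eqref{layer} needs proof.

Points of $\Omega$ close to $\tilde\Sigma$ are close to $\Sigma$, and near $\Sigma$ the set $E_0$ is the part of $\Omega$ on the negative side of $\tilde\Sigma$. By the tubular neighborhood theorem, for small $|t|$ the map $y\mapsto y+t\nu(y)$ is therefore a $C^1$ diffeomorphism from
\[
S_t:=\{y\in\tilde\Sigma:y+t\nu(y)\in\Omega\}
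\]
onto $\{\rho=t\}$. Its Jacobian is $\prod_i(1+t\kappa_i)$, where the $\kappa_i$ are the principal curvatures. This is bounded on $\tilde\Sigma$ and equals $1+Ht+O(t^2)$ on $S_0=\Sigma\cap\Omega$.

We claim that $\HH^{n-1}(S_t\ominus S_0)=O(t^2)$. If $\partial\Sigma$ is empty, then $S_t=S_0$ for small $|t|$. Otherwise let $\beta(y):=\dist(y,\partial\Sigma)$, and choose $D\in C^2(\R^n)$ with $\Omega=\{D<0\}$, $\partial\Omega=\{D=0\}$ and $\nabla D\ne0$ on $\partial\Omega$. On $\tilde\Sigma$, transversality gives $\beta\le C|D|$ and orthogonality gives $|\nabla D\cdot\nu|\le C\beta$. If $y\in S_t\ominus S_0$, then exactly one of $D(y)$ and $D(y+t\nu(y))$ is negative, so
\[
\beta(y)\le C|D(y)|\le C|D(y+t\nu(y))-D(y)|\le C|t|\beta(y)+Ct^2.
\]
For small $|t|$ this forces $\beta(y)\le Ct^2$, and the claim follows.

Hence $\eta(t):=\HH^{n-1}(\{\rho=t\})=P_0(1+Ht)+O(t^2)$ on some interval $[-r,r]$. By the coarea formula,
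\[
\int_{\{|\rho|\le r\}}f(\rho/\e)\dx=\e\int_{-r/\e}^{r/\e}f(t)\eta(\e t)\dt=\e P_0\int_{-r/\e}^{r/\e}f(t)(1+\e Ht)\dt+O(\e^3).
\]
The regions $\{|\rho|>r\}$ and $\{|t|>r/\e\}$ contribute exponentially small amounts to the two sides of \eqref{layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step 1.} We prove the $\Gamma$-$\liminf$ inequality. Let $u_\e\to u$ in $L^1(\Omega)$. If $u$ minimizes $\FF^{(1)}$, the inequality is Theorem \ref{lower}. It remains to check that $u$ is a minimizer whenever $\FF_\e^{(2)}(u_\e)$ is bounded above along a sequence $\e\to0^+$. Along that sequence $\int_\Omega W(u_\e)\dx\to0$, so Fatou's lemma and \eqref{mass} give $u=u_E$ with $\LL^n(E)=\V_m$. As in \eqref{cheb}, $\{u_\e\le s\}$ converges in measure to $E$ for every $s\in(a,b)$. By lower semicontinuity, Fatou's lemma, the coarea formula and Young's inequality,
\[
2c_WP(E;\Omega)\le\liminf_{\e}2\int_a^bW^{1/2}(s)P(\{u_\e\le s\};\Omega)\ds\le\liminf_{\e}\frac{F_\e(u_\e)}{\e}\le2c_W\I(\V_m).
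\]
Thus $E$ solves \eqref{partition}.

\medskip
\noindent{\bf Step 2.} We construct a recovery sequence for a minimizer $u_{E_0}$ of $\FF^{(1)}$. Let $\theta:=2\gamma\lambda$. By \eqref{layer} with $f=z(\cdot-\xi)-\sgn$, and by \eqref{tau2},
\[
\int_\Omega\big(z(\rho/\e-\xi)-\e\theta\big)\dx-m=-\e(b-a)P_0(\xi-\tau)+O(\e^2),
\]
uniformly for $|\xi-\tau|\le1$. The left-hand side is continuous in $\xi$, so for small $\e$ it vanishes at some $\tau_\e=\tau+O(\e)$. Set
\[
w_\e:=z(\rho/\e-\tau_\e),\qquad u_\e:=w_\e-\e\theta.
\]
Then $u_\e\in H^1(\Omega)$ satisfies \eqref{mass}. Both $w_\e$ and $u_\e$ converge to $u_{E_0}$ boundedly a.e., hence in $L^1(\Omega)$.

\medskip
\noindent{\bf Step 3.} We compute the energy. By \eqref{profile}, $\e^2|\nabla u_\e|^2=W(w_\e)$ a.e., so
\begin{equation}\label{split}
F_\e(u_\e)=2\int_\Omega W(w_\e)\dx+\int_\Omega W(w_\e-\e\theta)-W(w_\e)\dx.
\end{equation}
By \eqref{layer} and \eqref{moments}, the first term is
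\[
2c_WP_0\e+2HP_0(\csym+c_W\tau)\e^2+O(\e^3).
\]
If $q<1$, then $\gamma=\theta=0$ and the second term vanishes. If $q=1$, then $W\in C^2(\R)$, and by Taylor's formula the second term is
\[
-\e\theta\int_\Omega W'(w_\e)\dx+\frac{\e^2\theta^2}{2}\int_\Omega W''(w_\e)\dx+o(\e^2).
\]
Here $\int_\Omega W'(w_\e)\dx=O(\e^2)$ by \eqref{layer}, because $\int_\R W'(z)\dt=2\int_\R z''\dt=0$. Also $\int_\Omega W''(w_\e)\dx\to\ell$, and $\ell\theta^2/2=2\gamma\lambda^2$. In both cases, then, the second term in \eqref{split} is $2\gamma\lambda^2\e^2+o(\e^2)$. We conclude that $\FF_\e^{(2)}(u_\e)\to\mathcal{E}_0$, which completes the proof.
\end{proof}

\end{document}
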